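\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Rfd}{Rfd}
\DeclareMathOperator{\Rpd}{Rpd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fg}{\mathsf{mod}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
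\newcommand{\m}{\mathfrak{m}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\RF}{\mathcal{RF}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\CMF}{\mathcal{CMF}}
\newcommand{\CMP}{\mathcal{CMP}}
\newcommand{\GL}{\textup{(\textsf{GL})}}
\newcommand{\FD}{\textup{(\textsf{FD})}}

\begin{document}

\title[Govorov--Lazard and finite deconstructibility]{A short proof of Govorov--Lazard and finite deconstructibility for Gorenstein and restricted dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C60, 13C14, 13D05, 13D07}

\begin{abstract}
We give a short proof of the theorems of Dey, Hrbek, and Le Gros on building modules of bounded Gorenstein, Cohen--Macaulay, or restricted dimension from finitely generated ones. The proof is an induction on the bound, driven by one observation about injective envelopes. It also removes hypotheses. Modules of restricted flat dimension at most $n$ have the Govorov--Lazard property over every commutative noetherian ring, and modules of restricted projective dimension at most $n$ are finitely deconstructible whenever the Krull dimension is finite.
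\end{abstract}
\maketitle

\section*{Introduction}

Flat modules are direct limits of finitely generated free modules, by Govorov \cite{Gov65} and Lazard \cite{Laz69}, and projective modules are summands of direct sums of them. These facts are the models for two properties that a class of modules may have. The \emph{Govorov--Lazard property} asks that each member be a direct limit of finitely presented members. \emph{Finite deconstructibility} asks that each member be a summand of a transfinite extension of finitely presented members.

For the classical dimensions over commutative noetherian rings, Hrbek and Le Gros \cite{HLG24} determined when these properties hold, following work of Bazzoni and Herbera \cite{BH09}. The Govorov--Lazard property holds for Gorenstein flat modules over Iwanaga--Gorenstein rings \cite[10.3.8]{EJ11}, though not over all rings \cite{HJ11}. Holm \cite{Hol17} proved it for weak balanced big Cohen--Macaulay modules over a local Cohen--Macaulay ring with a dualizing module. Dey, Hrbek, and Le Gros \cite{DHL25} extended these results to higher dimensions and to non-local rings. Our purpose is to give a simpler proof of their two main theorems. The first is \cite[Theorem A]{DHL25}.

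\begin{thmx}[Theorem \ref{gorenstein}]\label{ThmA}
Let $R$ be a commutative noetherian ring all of whose localizations at primes are Gorenstein, and let $n\geq0$. The finitely generated modules of Gorenstein projective dimension at most $n$ yield
\begin{enumerate}
\item[\GL] all modules of Gorenstein flat dimension at most $n$, as direct limits;
\item[\FD] all modules of Gorenstein projective dimension at most $n$, as direct summands of transfinite extensions.
\end{enumerate}
\end{thmx}

The second concerns the restricted dimensions of \cite{CFF02} and the Cohen--Macaulay dimensions of \cite{HJ07}. We obtain it in a stronger form.

\begin{thmx}[Theorems \ref{GLthm}, \ref{FDthm}, \ref{CMthm}]\label{ThmB}
Let $R$ be a commutative noetherian ring and $n\geq 0$.
\begin{enumerate}
\item The modules of restricted flat dimension at most $n$ have the Govorov--Lazard property.
\item If $\dim R<\infty$, the modules of restricted projective dimension at most $n$ are finitely deconstructible.
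\item If $R$ is Cohen--Macaulay with a pointwise dualizing module, the modules of Cohen--Macaulay flat dimension at most $n$ have the Govorov--Lazard property, and those of Cohen--Macaulay projective dimension at most $n$ are finitely deconstructible.
\end{enumerate}
\end{thmx}

Part (3) is \cite[Theorem B(2)]{DHL25}. The other parts of that theorem are the case $n=0$, $\dim R<\infty$ of (1) and (2), and the case of (1) where $R$ is almost Cohen--Macaulay of finite dimension. In the present generality, (1) answers Questions 2.5 and 5.8 of \cite{DHL25} and the flat half of Question 4.5, and (2) answers the projective half in finite Krull dimension.

The proof in \cite{DHL25}, the only earlier one we know, treats the various kinds of rings separately. It relies on the two main theorems of \cite{HLG24}, on the classification of Tor-pairs in \cite{HHLG24}, and on Cohen--Macaulay and Gorenstein approximations. We use none of these. Our observation is that \emph{passing to the injective envelope does not increase the restricted flat dimension}. The Govorov--Lazard property for the bound $n-1$ therefore provides finitely generated substitutes for injective envelopes (Lemma \ref{key}), and these give both properties for the bound $n$. Two ideas are retained from earlier proofs: the use of Baer's criterion for $n=0$ in (2), from \cite[Lemma 2.2]{DHL25}, and the passage to trivial extensions in (3), from \cite{Hol17,DHL25}.

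Section \ref{S:setup} lists the results we quote. Section \ref{S:restricted} carries out the induction, and Sections \ref{S:Gor} and \ref{S:CM} deduce Theorem \ref{ThmA} and Theorem \ref{ThmB}(3). Section \ref{S:infinite}, which is not needed for the proofs, shows that Theorem \ref{ThmB}(2) fails in infinite Krull dimension.

\section{Setup and preliminary results}\label{S:setup}

All rings are commutative and noetherian, and $\fg R$ is the category of finitely generated $R$-modules. Syzygies of such modules are taken in $\fg R$. A module is \emph{$\Ccal$-filtered}, or a transfinite extension of modules in $\Ccal$, if it is the union of a continuous well-ordered chain of submodules that starts at $0$ and has successive quotients in $\Ccal$. The two properties of a class $\Ccal$ are abbreviated as in \cite{DHL25}:
\begin{enumerate}
\item[\GL] $\Ccal\subseteq\varinjlim(\Ccal\cap\fg R)$;
\item[\FD] each member of $\Ccal$ is a summand of a $(\Ccal\cap\fg R)$-filtered module.
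\end{enumerate}

\subsection{Direct limits and filtrations}
Let $\Scal\subseteq\fg R$ contain $R$ and be closed under summands, extensions, and syzygies. Write $\Scal^\top$ (respectively $\Scal^\perp$) for the class of modules $N$ with $\Tor_i^R(X,N)=0$ (respectively $\Ext_R^i(X,N)=0$) for all $X\in\Scal$ and $i>0$. We use the following standard facts, which are not special to commutative rings.
\begin{enumerate}
\item[(F1)] A module $M$ lies in $\varinjlim\Scal$ if and only if every map to $M$ from a finitely generated module factors through a module in $\Scal$ \cite[Proposition 2.1]{Len83}, if and only if $\Tor_1^R(M,N)=0$ for all $N\in\Scal^\top$ \cite[Theorem 2.3]{AT04}.
\item[(F2)] (Eklof, Eklof--Trlifaj.) For any $N$, the class of modules $M$ with $\Ext^1_R(M,N)=0$ is closed under transfinite extensions. A module $M$ is a summand of an $\Scal$-filtered module if and only if $\Ext_R^1(M,N)=0$ for all $N\in\Scal^\perp$ \cite[Lemma 6.2, Corollary 6.14]{GT12}.
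\item[(F3)] (Hill Lemma.) An $\Scal$-filtered module $M$ has a family $\Hcal$ of submodules, containing $0$ and $M$ and closed under arbitrary sums, with two properties. If $H\subseteq H'$ are in $\Hcal$, then $H'/H$ is $\Scal$-filtered. If $H\in\Hcal$ and $V\subseteq M$ is finite, then $H\cup V\subseteq H'$ for some $H'\in\Hcal$ with $H'/H$ finitely generated \cite[Theorem 7.10]{GT12}.
\end{enumerate}

\subsection{Homological dimensions}
The (large) restricted dimensions $\Rfd$ and $\Rpd$ are at most $n$ exactly on the classes
\begin{align*}
\RF_n&=\{M\mid \Tor_i^R(M,L)=0\text{ whenever } i>n \text{ and } \fd_R L<\infty\},\\
\RP_n&=\{M\mid \Ext^i_R(M,L)=0\text{ whenever } i>n \text{ and } \id_R L<\infty\}.
\end{align*}
We set
\[
\Scal_n=\RF_n\cap\fg R,\qquad \Acal_n=\{\text{summands of $\Scal_n$-filtered modules}\}.
\]
Facts (F1)--(F3) apply to $\Scal_n$. Also $\Scal_n=\RP_n\cap\fg R$. Indeed, the character dual $(-)^+$ interchanges finite flat and finite injective dimension, and for $X\in\fg R$ we have $\Tor_i^R(X,L)^+\cong\Ext^i_R(X,L^+)$ and $\Ext^i_R(X,L)^+\cong\Tor_i^R(X,L^+)$. For $n\geq1$, the long exact sequence of Tor shows that the first syzygy of a module in $\RF_n$ lies in $\RF_{n-1}$, and that
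\begin{equation}\label{coker}
K\subseteq P,\quad K\in\RF_{n-1},\quad P\in\RF_n\quad\Longrightarrow\quad P/K\in\RF_n.
\end{equation}

We quote two results on $\Rfd$. Let $k(\p)$ be the residue field at a prime $\p$, and put $\depth M_\p=\inf\{i\mid\Ext^i_{R_\p}(k(\p),M_\p)\neq0\}$, where $\inf\emptyset=\infty$. By \cite[Theorem 2.4(b)]{CFF02},
\begin{equation}\label{depth}
M\in\RF_n\iff \depth M_\p\geq\depth R_\p-n\ \text{ for all }\p\in\Spec R.
\end{equation}
The module $k(\p)$ and the injective envelope $E(R/\p)$ have depth $0$ at $\p$ and infinite depth at all other primes. Hence
\begin{equation}\label{residue}
k(\p),\ E(R/\p)\in\RF_n\quad\text{whenever }\depth R_\p\leq n.
\end{equation}
Second, $\Rfd_R X<\infty$ for every $X\in\fg R$ \cite[Theorem 1.1]{AIL10}. When $\dim R<\infty$, this is immediate from \eqref{depth}.

\section{Restricted homological dimensions}\label{S:restricted}

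Both inductive steps rest on the next lemma.

\begin{lem}\label{key}
Assume that $\RF_n$ satisfies \GL. Let $U$ be a submodule of $F\in\fg R$, and suppose that $U$ embeds in some $X\in\Scal_n$. Then there are $Y\in\Scal_n$ and a map $h\colon F\to Y$ which is injective on $U$.
\end{lem}
\begin{proof}
The envelope $E(U)$ is a direct sum of modules $E(R/\p)$ with $\p\in\Ass X$. For these primes $\depth X_\p=0$, so $\depth R_\p\leq n$ by \eqref{depth}. Thus $E(U)\in\RF_n$ by \eqref{residue}. Extend $U\to E(U)$ to $F$, and use (F1) to factor the extension through some $Y\in\Scal_n$.
\end{proof}

\subsection{The Govorov--Lazard property}
We begin with $n=0$. The result of \cite{AIL10} enters as it does in \cite[proof of Theorem 1.4]{DT15}: it puts a high syzygy of each finitely generated module in $\Scal_0$.

\begin{lem}\label{GL0}
The class $\RF_0$ satisfies \GL.
\end{lem}
\begin{proof}
Let $N\in\Scal_0^\top$. It suffices to show that $\fd_R N_\p<\infty$ for each prime $\p$. For then every $M\in\RF_0$ has $\Tor_1^R(M,N)_\p\cong\Tor_1^R(M,N_\p)=0$, and (F1) applies.

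We use induction on $\hgt\p$. Put $s=\max\{\hgt\p,\Rfd_R(R/\p)\}$. We claim that $\Tor_i^R(k(\q),N_\p)=0$ for all $i>s$ and all primes $\q$. This module is zero if $\q\not\subseteq\p$, and it is $\Tor_i^R(k(\q),N_\q)$ otherwise. For $\q\subsetneq\p$ it vanishes by induction and \eqref{residue}. For $\q=\p$ it is a localization of $\Tor_i^R(R/\p,N)$, which vanishes because the $s$-th syzygy of $R/\p$ lies in $\Scal_0$.

If $\fd_R N_\p>s$, choose a prime $\q$ maximal such that $\Tor_i^R(R/\q,N_\p)\neq0$ for some $i>s$. Finitely generated submodules of $W=k(\q)/(R/\q)$ are filtered by modules $R/\q'$ with primes $\q'\supsetneq\q$, so $\Tor_{i+1}^R(W,N_\p)=0$. Hence $\Tor_i^R(R/\q,N_\p)$ embeds in $\Tor_i^R(k(\q),N_\p)=0$, a contradiction.
\end{proof}

\begin{thm}\label{GLthm}
The class $\RF_n$ satisfies \GL{} for every $n\geq0$.
\end{thm}
\begin{proof}
By Lemma \ref{GL0} and induction, we may assume that $n\geq1$ and that $\RF_{n-1}$ satisfies \GL. Let $\varphi\colon F\to M$ be a map with $F\in\fg R$ and $M\in\RF_n$. By (F1), we must factor $\varphi$ through a module in $\Scal_n$.

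Write $F=P_0/K_0$ with $P_0$ free of finite rank, and extend the map $P_0\to M$ to an epimorphism $\varepsilon\colon P\to M$ from a free module $P=P_0\oplus P'$. Its kernel $K$ contains $K_0$ and lies in $\RF_{n-1}$. So the inclusion of $K_0$ factors as
\[
K_0\subseteq X\xrightarrow{\ \pi\ }K,\qquad X\in\Scal_{n-1}.
\]
Since $\Ker\pi$ meets $K_0$ trivially, it embeds in $X/K_0$. Lemma \ref{key} gives a map $h\colon X\to Y$, with $Y\in\Scal_{n-1}$, which is zero on $K_0$ and injective on $\Ker\pi$. Choose a free submodule $P_1\subseteq P$ of finite rank containing $P_0+\pi(X)$. Then
\[
(\pi,h)\colon X\longrightarrow P_1\oplus Y
\]
is injective, so its cokernel $Z$ lies in $\Scal_n$ by \eqref{coker}. The inclusion $P_0\to P_1\oplus Y$ induces a map $F\to Z$, because $h(K_0)=0$. The map $(\varepsilon,0)\colon P_1\oplus Y\to M$ induces a map $Z\to M$, because $\varepsilon\pi=0$. Their composite is $\varphi$.
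\end{proof}

\subsection{Finite deconstructibility}
Lemma \ref{key} is now available for all $n$. It gives an extension property.

\begin{lem}\label{extend}
Let $n\geq1$ and $N\in\Scal_n^\perp$. If $X\in\Scal_{n-1}$ is a submodule of $F\in\fg R$, then every map $X\to N$ extends to $F$.
\end{lem}
\begin{proof}
By Lemma \ref{key}, there is $h\colon F\to Y$, injective on $X$, with $Y\in\Scal_{n-1}$. By \eqref{coker} we have $Y/h(X)\in\Scal_n$, so the given map extends along $h|_X$ to a map $Y\to N$. Compose this map with $h$.
\end{proof}

Next we prove the analogue of \eqref{coker} for the classes $\Acal_n$. Interleaving two Hill families is a standard device, see \cite{ST14}. Lemma \ref{extend} is what lets us use it with finitely generated steps.

\begin{prop}\label{step}
Let $n\geq1$ and $K\subseteq P$, with $K\in\Acal_{n-1}$ and $P\in\Acal_n$. Then $P/K\in\Acal_n$. Consequently, a module with a resolution of length $n$ by modules in $\Acal_0$ lies in $\Acal_n$.
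\end{prop}
\begin{proof}
The last assertion follows from the first by induction. For the first, choose $K'$ such that $K\oplus K'$ is $\Scal_{n-1}$-filtered, and then $P'$ such that $P\oplus K'\oplus P'$ is $\Scal_n$-filtered. Replacing $K$ and $P$ by these modules only adds the summand $P'$ to the quotient. So we may assume that $K$ is $\Scal_{n-1}$-filtered and $P$ is $\Scal_n$-filtered. Let $\Hcal_K$ and $\Hcal_P$ be the families given by (F3).

Fix $N\in\Scal_n^\perp$. By (F2), it suffices to extend each map $f\colon K\to N$ to $P$. Note that any map to $N$ from a member $Q$ of $\Hcal_P$ extends to $P$, since $P/Q$ is $\Scal_n$-filtered. Consider the pairs $(Q,g)$ where $Q\in\Hcal_P$, $K\cap Q\in\Hcal_K$, and $g\colon Q\to N$ agrees with $f$ on $K\cap Q$. By Zorn's lemma there is a maximal pair $(P_0,g)$. Suppose that $P_0\neq P$.

Put $K_0=K\cap P_0$. Using (F3), choose $P_1\supsetneq P_0$ and then, alternately, $K_1,P_2,K_2,\dots$, to obtain ascending chains $(P_i)$ in $\Hcal_P$ and $(K_i)$ in $\Hcal_K$ such that $P_i/P_0$ and $K_i/K_0$ are finitely generated and
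\[
K\cap P_i\subseteq K_i\subseteq P_{i+1}\qquad(i\geq0).
\]
This is possible because $(K\cap P_i)/K_0$ embeds in $P_i/P_0$, and so is finitely generated.

We construct maps $g_i\colon P\to N$ with $g_i=f$ on $K_i$ and $g_{i+1}=g_i$ on $P_i$. Let $g_0$ be an extension of $g$, and suppose that $g_i$ is given. The module $K_{i+1}/K_i$ is noetherian and $\Scal_{n-1}$-filtered, so it lies in $\Scal_{n-1}$. Since $K\cap(P_i+K_i)=K_i$, there is an embedding
\[
K_{i+1}/K_i\hookrightarrow P_{i+2}/(P_i+K_i)
\]
into a finitely generated module. By Lemma \ref{extend}, the map $K_{i+1}/K_i\to N$ induced by $f-g_i$ extends along it. This gives a map $P_{i+2}\to N$ which is zero on $P_i$ and equals $f-g_i$ on $K_{i+1}$. Extend it to $P$ and add it to $g_i$ to obtain $g_{i+1}$.

The restrictions $g_i|_{P_i}$ glue to an extension of $g$ to $Q=\bigcup_i P_i\in\Hcal_P$. This extension agrees with $f$ on $K\cap Q=\bigcup_i K_i\in\Hcal_K$, which contradicts maximality.
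\end{proof}

\begin{thm}\label{FDthm}
If $\dim R<\infty$, then $\RP_n$ satisfies \FD{} for every $n\geq0$.
\end{thm}
\begin{proof}
Put $d=\dim R$. By \eqref{depth}, the $d$-th syzygy of each cyclic module lies in $\Scal_0$. By Baer's criterion, every $N\in\Scal_0^\perp$ then has $\id_R N\leq d$. So $\RP_0\subseteq\Acal_0$ by (F2). The $n$-th syzygy of a module in $\RP_n$ lies in $\RP_0$, and hence $\RP_n\subseteq\Acal_n$ by Proposition \ref{step}. Finally, $\Scal_n=\RP_n\cap\fg R$.
\end{proof}

\section{Gorenstein rings}\label{S:Gor}

A module is \emph{Gorenstein projective} if it is a module of cycles in an acyclic complex $T$ of projectives with $\Hom_R(T,P)$ acyclic for all projective $P$. It is \emph{Gorenstein flat} if it is a module of cycles in an acyclic complex $T$ of flat modules with $T\otimes_R I$ acyclic for all injective $I$. Let $\GP_n$ and $\GF_n$ be the classes of modules with a resolution of length at most $n$ by Gorenstein projective and by Gorenstein flat modules, respectively.

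The following lemma holds over any $R$. When $\dim R<\infty$, part (ii) follows by dimension shifting, since the modules in $\Scal_0^\perp$ have finite injective dimension. In general, given Lemma \ref{GL0}, it is a case of Positselski's extension \cite[Theorem 0(a)]{Pos23} of the periodicity theorem of Benson and Goodearl \cite{BG00}. We prove it directly by the usual Kaplansky-style reduction to countable rank.

\begin{lem}\label{cycles}
Let $Z$ be a module of cycles in an acyclic complex $T$.
\begin{enumerate}
\item[(i)] If $T$ consists of flat modules, then $Z\in\RF_0$.
\item[(ii)] If $T$ consists of projective modules, then $Z\in\Acal_0$.
\end{enumerate}
Consequently, $\GF_n\subseteq\varinjlim\Scal_n$ and $\GP_n\subseteq\Acal_n$ for all $n\geq0$.
\end{lem}
\begin{proof}
(i) For $i>0$ and any $j$, dimension shifting gives $\Tor_i^R(Z,L)\cong\Tor_{i+j}^R(Z',L)$ for another module of cycles $Z'$. If $\fd_RL<\infty$, this vanishes for large $j$.

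(ii) After adding a contractible complex, we may assume that $T$ consists of free modules. Fix their bases. If $T\neq 0$, start with one basis element and repeat the following step $\omega$ times. Adjoin countably many basis elements, so that the new span contains the differential of the old span and a preimage of each cycle in the old span. This is possible because submodules of countably generated modules are countably generated. The result is a nonzero acyclic subcomplex spanned by countably many basis elements. The quotient is again an acyclic complex of free modules. Iterating transfinitely, we filter $T$ by acyclic complexes of countably generated free modules, and $Z$ is filtered by their modules of cycles. By (F2), we may therefore assume that the terms of $T$ are countably generated.

Consider the exact sequence $0\to Z\to T_j\to Z'\to0$. The module $Z'$ is countably generated, and it lies in $\varinjlim\Scal_0$ by (i) and Lemma \ref{GL0}. By (F1), we can write $Z'$ as the union of finitely generated submodules $U_1\subseteq U_2\subseteq\cdots$ such that each inclusion $U_m\to U_{m+1}$ factors through some $X_m\in\Scal_0$. Then $Z'=\varinjlim X_m$, so there is an exact sequence
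\[
0\to\bigoplus\nolimits_m X_m\to\bigoplus\nolimits_m X_m\to Z'\to0.
\]
For $N\in\Scal_0^\perp$, this gives $\Ext_R^1(Z,N)\cong\Ext_R^2(Z',N)=0$. Hence $Z\in\Acal_0$.

By (i) and \eqref{coker} we have $\GF_n\subseteq\RF_n$, so $\GF_n\subseteq\varinjlim\Scal_n$ by Theorem \ref{GLthm}. By (ii) and Proposition \ref{step} we have $\GP_n\subseteq\Acal_n$.
\end{proof}

\begin{thm}\label{gorenstein}
If $R$ is Gorenstein, then $\Scal_n\subseteq\GP_n\cap\GF_n$ for all $n\geq0$. Hence Theorem \ref{ThmA} holds.
\end{thm}
\begin{proof}
The inclusion is well known, and we recall the argument. Passing to the $n$-th syzygy, it suffices to treat $G\in\Scal_0$. By \eqref{depth}, each $G_\p$ is maximal Cohen--Macaulay or zero. Write $(-)^*=\Hom_R(-,R)$. By \cite[Theorem 3.3.10]{BH98}, applied at each prime, $G$ is reflexive and $\Ext_R^i(G,R)=0=\Ext_R^i(G^*,R)$ for $i>0$. Splice a finitely generated projective resolution of $G$ with the dual of one of $G^*$. This exhibits $G$ as a module of cycles in a complex $T$ of finitely generated projectives such that $T$ and $T^*$ are acyclic. Then $\Hom_R(T,P)\cong T^*\otimes_RP$ and $T\otimes_RI\cong\Hom_R(T^*,I)$ are acyclic for $P$ projective and $I$ injective. So $G\in\GP_0\cap\GF_0$.

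Theorem \ref{ThmA} now follows from the last assertion of Lemma \ref{cycles}.
\end{proof}

\section{Cohen--Macaulay rings with pointwise dualizing modules}\label{S:CM}

A module $C\in\fg R$ is \emph{semidualizing} if the homothety map $R\to\RHom_R(C,C)$ is an isomorphism. It is \emph{pointwise dualizing} if moreover $\id_{R_\p}C_\p<\infty$ for all $\p$. The trivial extension $R\ltimes C$ comes with ring maps $R\to R\ltimes C\to R$ whose composite is the identity, and we restrict scalars along both. The modules of Cohen--Macaulay projective and flat dimension at most $n$, in the sense of \cite{HJ07}, form the classes
\begin{align*}
\CMP_n&=\{M\mid M\in\GP_n(R\ltimes C)\text{ for some semidualizing }C\},\\
\CMF_n&=\{M\mid M\in\GF_n(R\ltimes C)\text{ for some semidualizing }C\}.
\end{align*}
If $R$ is Cohen--Macaulay and $\Omega$ is pointwise dualizing, then $R\ltimes\Omega$ is Gorenstein. This is a local statement, for which see \cite{Rei72} or the proof of \cite[Theorem 3.3.6]{BH98}.

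We only need to compare the two rings on finitely generated modules.

\begin{lem}\label{change}
Let $C$ be semidualizing. A finitely generated $(R\ltimes C)$-module lies in $\Scal_n(R\ltimes C)$ if and only if it lies in $\Scal_n(R)$.
\end{lem}
\begin{proof}
The primes of $R\ltimes C$ are the ideals $\p\oplus C$ with $\p\in\Spec R$, and the corresponding local rings are $R_\p\ltimes C_\p$. These are module-finite over $R_\p$, so depth can be computed over either ring. By \eqref{depth}, it remains to see that $\depth(R_\p\oplus C_\p)=\depth R_\p$. This follows from the standard equality $\depth C_\p=\depth R_\p$, obtained by comparing the lowest nonzero cohomology on the two sides of
\[
\RHom_{R_\p}(k(\p),R_\p)\cong\RHom_{R_\p}\bigl(C_\p,\RHom_{R_\p}(k(\p),C_\p)\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{CMthm}
If $R$ is Cohen--Macaulay with a pointwise dualizing module $\Omega$, then $\CMF_n$ satisfies \GL{} and $\CMP_n$ satisfies \FD{} for every $n\geq0$.
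\end{thm}
\begin{proof}
Apply Lemma \ref{cycles} over each ring $R\ltimes C$, and restrict scalars to $R$. Restriction preserves direct limits, filtrations, and summands, so Lemma \ref{change} gives
\[
\CMF_n\subseteq\varinjlim\Scal_n(R)\qquad\text{and}\qquad\CMP_n\subseteq\Acal_n(R).
\]
On the other hand, each $X\in\Scal_n(R)$ lies in $\Scal_n(R\ltimes\Omega)$ by Lemma \ref{change}. As $R\ltimes\Omega$ is Gorenstein, Theorem \ref{gorenstein} gives $X\in\CMP_n\cap\CMF_n$.
\end{proof}

This completes the proofs of Theorems \ref{ThmA} and \ref{ThmB}.

\section{Restricted projective dimension in infinite Krull dimension}\label{S:infinite}

We have not identified the Gorenstein or Cohen--Macaulay projective dimension with $\Rpd$. Such identifications are stated in \cite[Corollary 3.2, Lemma 4.2]{DHL25}, but the next example shows that they can fail in infinite Krull dimension. So does the assertion about $\Rpd$ in the abstract of that paper. Its Theorems A and B are not affected, as we have seen.

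\begin{ex}
Let $R$ be Nagata's regular domain of infinite dimension \cite[Appendix, Example 1]{Nag62}. It is a localization of a polynomial ring over a field in variables $x_{j,l}$, $1\leq l\leq j$, with maximal ideals $\m_j=(x_{j,1},\dots,x_{j,j})$ for $j\geq1$, and $\bigcap_j\m_j=0$. Put $F_0=R$ and $F_j=(F_{j-1})^{j}$, and embed $F_{j-1}$ in $F_j$ by
\[
v\mapsto(x_{j,1}v,\dots,x_{j,j}v).
\]
Let $M=\bigcup_jF_j$.

By the Koszul resolution, $F_j/F_{j-1}$ is a direct sum of copies of a $(j-1)$-th syzygy of $R/\m_j$. If $\id_RL\leq e$, it follows that $\Ext^1_R(F_j/F_{j-1},L)=0$ for $j>e$. Since $F_e$ is free, (F2) gives $\Ext_R^1(M,L)=0$. Applying this also to the cosyzygies of $L$, we get $M\in\RP_0$. But $0\neq F_0\subseteq\bigcap_j\m_jM$, so $M$ does not embed in a free module.

As $R$ is regular, $\Scal_0$ and hence $\Acal_0$ consist of projective modules. Thus $\RP_0$ fails \FD. By Lemma \ref{cycles} and the proof of Theorem \ref{CMthm}, the module $M$ lies in neither $\GP_0$ nor $\CMP_0$.

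For $n>0$, view $M$ as a module over the regular ring $R'=R[t_1,\dots,t_n]$, with the $t_i$ acting as zero. By adjunction, $R'\otimes_RM\in\RP_0(R')$. The Koszul complex on the $t_i$ then gives $M\in\RP_n(R')$. However, $\pd_{R'}M=\pd_RM+n=n+1$, while all modules in $\Acal_n(R')$ have projective dimension at most $n$. So $\RP_n(R')$ fails \FD.
\end{ex}

\end{document}
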